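\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Leadership in the multiple-entry reinforcement process]{An exact criterion for persistent leadership in the multiple-entry reinforcement process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random partition process of Alves, Ribeiro and Valesin, in which $R$ numbers arrive at each step and either join blocks preferentially or open new ones. They proved that one block eventually leads forever, provided the law of the number of joining entries converges at a summable rate to a non-trivial limit. We remove all assumptions on these laws and decide the question in every case. Let $\phi_t$ be the mean growth factor of a block and let $\lambda_*=\limsup_t(\log t)/\phi_t$. A persistent leader exists with positive probability if and only if $\lambda_*<\infty$. It exists almost surely if and only if, in addition, $\sum_t e^{-\lambda_*\phi_t}=\infty$. In particular, there is no zero--one law. We also find the almost sure growth of the largest block in all regimes. When $\phi_t\to\infty$, we prove that the limiting block sizes have joint densities and satisfy a joint central limit theorem. For $\lambda_*<\infty$, the central limit theorem for the maximum holds precisely on the event that a leader exists.
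\end{abstract}

\section{Introduction}

In a process with reinforcement, an early advantage tends to grow. P\'olya urns, Simon's model of word frequencies \cite{Simon} and preferential attachment graphs are standard examples; see the survey \cite{Pem}. When new competitors keep arriving, the advantage of the old ones is set against the number of the young ones. One would like to know how much reinforcement is needed for a single competitor to stay ahead forever.

Alves, Ribeiro and Valesin \cite{ARV} introduced a partition process that contains several of these models, and in which the strength of the reinforcement may vary with time. They proved that there is a persistent leader when this strength converges, fast enough, to a positive limit. In this paper the strength is an arbitrary function of time. We locate the transition exactly, and we extend the other limit theorems of \cite{ARV} to the same generality.

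\subsection{Definition of the model}
Fix $R\in\N$ and probability mass functions $(g_t)_{t\ge2}$ on $\{0,\dots,R\}$. Let $\cX_2,\cX_3,\dots$ be independent, with $\cX_t\sim g_t$. At time $1$ there is one block, $\{1,\dots,R\}$. Suppose that at time $t$ the set $\{1,\dots,Rt\}$ is divided into $N_t$ blocks, with cardinalities $d_t^{(1)},\dots,d_t^{(N_t)}$. At time $t+1$, $R$ new numbers arrive:
\begin{itemize}
\item each of the first $\cX_{t+1}$ independently joins an existing block, choosing block $i$ with probability $d_t^{(i)}/(Rt)$;
\item each of the others forms a singleton block, which takes the next free label.
\end{itemize}
We set $d^{(i)}_t=0$ for $i>N_t$, and write $N_\infty=\lim_tN_t$ and $M_t=\max_id_t^{(i)}$.

\subsection{Main results}
No assumption is made on $(g_t)$. Put $\beta_t=\E[\cX_t]/R$ and
\[
\phi_t:=\prod_{s=2}^t\Big(1+\frac{\beta_s}{s-1}\Big),\qquad \phi_\infty:=\lim_{t\to\infty}\phi_t,\qquad \kappa:=\lim_{t\to\infty}\frac{\phi_t}{t}.
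\]
Then $\phi_\infty=\infty$ if and only if $\sum_t\beta_t/t=\infty$, and $\kappa>0$ if and only if $\sum_t(1-\beta_t)/t<\infty$.

\begin{theorem}[Convergence]\label{thm:conv}
For each $i$, $d_t^{(i)}/\phi_t$ converges almost surely and in every $L_p$, $p<\infty$, to a limit $\zeta^{(i)}$, which is almost surely positive on $\{i\le N_\infty\}$. If $\phi_\infty=\infty$, then:
\begin{enumerate}
\item[(a)] for each $k$, the law of $(\zeta^{(1)},\dots,\zeta^{(k)})$ restricted to $\{N_\infty>k\}$ is absolutely continuous;
\item[(b)] almost surely, the limits of the blocks that are ever created are all distinct.
\end{enumerate}
\end{theorem}

If $\phi_\infty<\infty$, the theorem shows that every block stops growing, so there are no fluctuations to describe. For the other case we use stable convergence. Given a random covariance matrix $\Sigma$, we say that $U_t\to\mathcal N(0,\Sigma)$ \emph{stably on} an event $E$ if
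\[
\E[f(U_t);A]\to\E[f(\Sigma^{1/2}W);A]
\]
for all events $A\subset E$ and all bounded continuous $f$. Here $W$ is a standard Gaussian vector independent of the process. For $z\in\R^k$, let $\Sigma(z)_{ij}:=z_i\delta_{ij}-\kappa z_iz_j/R$.

\begin{theorem}[Central limit theorem]\label{thm:clt}
If $\phi_\infty=\infty$, then for each $k$, stably on $\{N_\infty\ge k\}$,
\[
\sqrt{\phi_t}\,\Big(\frac{d_t^{(i)}}{\phi_t}-\zeta^{(i)}\Big)_{i\le k}\longrightarrow\mathcal N\big(0,\Sigma(\zeta^{(1)},\dots,\zeta^{(k)})\big).
\]
\end{theorem}

Our main result concerns the event that there is a persistent leader in the sense of \cite{ARV},
\[
\cL:=\Big\{\exists I\in\N:\ d_t^{(I)}-\max_{i\ne I}d_t^{(i)}\xrightarrow{t\to\infty}\infty\Big\}.
\]
It is governed by a Dirichlet series and its abscissa of convergence:
\[
S(\lambda):=\sum_{t\ge1}e^{-\lambda\phi_t},\qquad \lambda_*:=\limsup_{t\to\infty}\frac{\log t}{\phi_t}\in[0,\infty].
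\]
We also write $\zeta^*:=\sup_i\zeta^{(i)}$.

\begin{theorem}[Persistent leadership]\label{thm:leader}
For every sequence $(g_t)$:
\begin{enumerate}
\item[(a)] if $\lambda_*<\infty$ and $S(\lambda_*)=\infty$, in particular if $\lambda_*=0$, then $\P(\cL)=1$;
\item[(b)] if $\lambda_*<\infty$ and $S(\lambda_*)<\infty$, then $0<\P(\cL)<1$;
\item[(c)] if $\lambda_*=\infty$, then $\P(\cL)=0$.
\end{enumerate}
Up to a null set, $\cL=\{\zeta^*>\lambda_*\}$. Almost surely on $\cL$, the lead of block $I$ divided by $\phi_t$ has a positive limit. If $\phi_\infty=\infty$, then almost surely on $\cL^c$ each block has maximal cardinality only finitely many times.
\end{theorem}

When $\lambda_*=\infty$, the largest block grows on a scale other than $\phi_t$. For $2\le n\le t$, define
\[
m(n,t):=\frac{\log n}{-\log(1-\phi_n/\phi_t)},\qquad m_t:=\max_{2\le n\le t}m(n,t),
\]
with $m(n,t)=0$ if $\phi_n=\phi_t$. The sequence $m_t$ is deterministic and non-decreasing.

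\begin{theorem}[Convergence and central limit theorem for the maximum]\label{thm:max}\leavevmode
\begin{enumerate}
\item[(a)] Let $\lambda_*<\infty$. Then $M_t/\phi_t\to\zeta^*\in(0,\infty)$ almost surely and in every $L_p$, $p<\infty$. Moreover,
\[
\sqrt{\phi_t}\,\Big(\frac{M_t}{\phi_t}-\zeta^*\Big)\longrightarrow
\begin{cases}\mathcal N\big(0,\zeta^*(1-\kappa\zeta^*/R)\big)&\text{stably on }\cL,\\ -\infty&\text{almost surely on }\cL^c.\end{cases}
\]
\item[(b)] Let $\lambda_*=\infty$. If $m_t\to\infty$, then $M_t/m_t\to1$ almost surely. If $m_t$ is bounded, then $M_t$ is almost surely bounded.
\end{enumerate}
\end{theorem}

\subsection{Discussion of the results and related work}

\subsubsection*{\textbf{Comparison with \cite{ARV}}}
We refer to the arXiv version of that paper. It assumes that $N_\infty=\infty$ almost surely and that $\sum_tt^{-1}\sum_r|g_t(r)-g_\infty(r)|<\infty$ for some $g_\infty$ with mean $R\beta>0$. These assumptions give $\phi_t\sim bt^\beta$ with $b>0$, so $\lambda_*=0$. Our theorems then give the convergence and leadership results of \cite{ARV}, with $\xi^{(i)}=b\zeta^{(i)}$ as the limit of $d_t^{(i)}/t^\beta$.

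Some conclusions are new even under those assumptions. At the start of \cite[Section~4]{ARV}, the authors note that they cannot rule out atoms or ties among the limits. Theorem~\ref{thm:conv} rules out both. As a result, the lead is of order $t^\beta$, whereas \cite{ARV} shows that it diverges.

\subsubsection*{\textbf{Centering in the central limit theorem}}
The central limit theorems in \cite{ARV} are stated with $t^\beta$ in place of $\phi_t$. In that form they need a further hypothesis. Indeed,
\[
t^{\beta/2}\Big(\frac{d_t^{(i)}}{t^\beta}-\xi^{(i)}\Big)=\sqrt{\frac{\phi_t}{t^\beta}}\cdot\sqrt{\phi_t}\Big(\frac{d_t^{(i)}}{\phi_t}-\zeta^{(i)}\Big)+\zeta^{(i)}\,t^{\beta/2}\Big(\frac{\phi_t}{t^\beta}-b\Big).
\]
By Theorem~\ref{thm:clt}, the left side has the centered limit stated there if and only if $\phi_t=bt^\beta+o(t^{\beta/2})$. Take $R=1$ and $\beta_t=\frac12+(\log t)^{-2}$ for large $t$. The assumptions of \cite{ARV} hold, but $\phi_t/t^{1/2}-b\sim-b/\log t$, so the left side tends to $-\infty$ in probability.

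\subsubsection*{\textbf{The phase transition}}
If $\liminf\beta_t>0$, then $\lambda_*=0$, whether or not $\beta_t$ converges. The transition occurs near $\beta_t=1/\log t$.

If $\beta_t=c/\log t$ for large $t$, then $\phi_t=b(\log t)^c(1+O(1/t))$ for some $b>0$. Hence $\P(\cL)=1$ for $c\ge1$. For $0<c<1$ we have $\P(\cL)=0$ and, almost surely,
\[
\frac{M_t}{\log t}\longrightarrow\max_{0<x<1}\frac{x}{-\log(1-x^c)}.
\]
To look inside the critical window, suppose that for large $t$
\[
\beta_t=\frac1{\log t}-\frac{a\log\log t}{(\log t)^2}.
\]
Then $\phi_t=b(\log t+a\log\log t+O(1))$ for some $b>0$. So $\P(\cL)=1$ for $a\le1$, and $0<\P(\cL)<1$ for $a>1$.

One may also ask only that some block be eventually maximal, with ties allowed. If $\phi_\infty=\infty$, this event agrees with $\cL$ by Theorem~\ref{thm:leader}. If $\phi_\infty<\infty$, it occurs exactly when $M_t$ is bounded. By Theorem~\ref{thm:max}, it then has probability one if $\sum_{s>t}\beta_s/s=O(t^{-\eps})$ for some $\eps>0$, and probability zero otherwise.

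We do not compute $\P(\cL)$ in case (b) of Theorem~\ref{thm:leader}. Nor do we identify the second-order behavior of $M_t$ on $\cL^c$.

\subsubsection*{\textbf{Simon's model}}
The case $R=1$ with constant $g_t$ is Simon's model, or equivalently percolation on a random recursive tree. Its limits are explicit, thanks to an embedding into Yule processes \cite{DS,BaBe}. Zheng \cite{Zheng} recently showed that in this case the first block is maximal at all times with positive probability. Bertoin \cite{Ber} studied $R=1$ with a deterministic sequence $(\cX_t)$ under regularity conditions.

The Yule picture also explains Theorem~\ref{thm:leader}. A block created at time $n$ should have a limit close to an exponential variable of rate $\phi_n$, and $S(\lambda)$ is the corresponding Borel--Cantelli series. We do not use an embedding. Instead we compare path probabilities directly, which works for every $R$ and is precise enough to decide the critical case.

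\subsubsection*{\textbf{Urn models}}
A single block is an urn with immigration, as in \cite{PRR} for $R=1$. If $\cX_t$ is a constant, it is a triangular urn with multiple drawings. For such urns, Kuba and Sulzbach \cite{KS} proved a central limit theorem, in the tradition of \cite{Heyde}, and the existence of a density, extending \cite{CW}. We take from \cite{CW,KS} the idea of obtaining a density from a bound on the largest point probability. Our bound covers several blocks at once and arbitrary time dependence. The martingale $d^{(i)}_t/\phi_t$ and the use of Laplace transforms for positivity are taken from \cite{ARV}.

\subsubsection*{\textbf{Random graph models}}
Persistent hubs in preferential attachment graphs are studied in \cite{DM,Gal,BB,Iyer1}; see also the counterexample \cite{Iyer2}. Those works vary the attachment function $f$, and the series $\sum_kf(k)^{-2}$ plays the central role. Here the attachment is always linear, and the transition comes from the time dependence. Since the degrees in the graphs built in \cite[Section~1.3]{ARV} are proportional to block cardinalities, our theorems apply to those graphs.

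\subsection{Organization of the paper}
Section~\ref{sec:conv} reduces most questions to deterministic $(\cX_t)$ and proves Theorem~\ref{thm:conv}. Sections~\ref{sec:clt}, \ref{sec:leader} and~\ref{sec:max} prove Theorems~\ref{thm:clt}, \ref{thm:leader} and~\ref{thm:max}, respectively. The appendix states the standard results that we use and proves an elementary lemma on $\phi_t$.

\subsection{Notation and conventions}
We write $\Delta x_t=x_{t+1}-x_t$, $\beta_1=0$, $\gamma_t=\beta_{t+1}/t$ and $X_t^{(i)}=d_t^{(i)}/\phi_t$. The creation time of block $i$ is $\tau^{(i)}$, and $\cF_t$ is generated by the process up to time $t$. At most $R$ blocks share a creation time.

\section{Concentration and convergence}\label{sec:conv}

We start with some properties of $\phi_t$, which are proved in the appendix.

\begin{lemma}\label{lem:phi}\leavevmode
\begin{enumerate}
\item[(a)] $\phi_t/t$ is non-increasing, $\Delta\phi_t=\gamma_t\phi_t\le\phi_t/t\le1$, and $t/\phi_t=\sum_{s\le t}(1-\beta_s)/\phi_s$.
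\item[(b)] $S(\lambda)$ is finite for $\lambda>\lambda_*$ and infinite for $\lambda<\lambda_*$.
\item[(c)] For $\lambda>0$, $S(\lambda)<\infty$ if and only if $\sum_t(1-\beta_t)e^{-\lambda\phi_t}<\infty$.
\item[(d)] $\phi_t\sum_{s\ge t}(1-\beta_{s+1})/s^2\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\subsection{Reduction to deterministic entries}
By the \emph{deterministic case} we mean that every $g_t$ is a point mass. The creation times are then deterministic. Block $i$ evolves from time $\tau^{(i)}$ as the Markov chain
\begin{equation}\label{eq:chain}
D_{t+1}=D_t+\mathrm{Bin}\big(u_t,D_t/(Rt)\big),\qquad u_t:=\cX_{t+1}=Rt\gamma_t.
\end{equation}
Let $\P_{n,a}$ be the law of this chain started from $D_n=a\in\{1,\dots,Rn\}$, and put $X_t=D_t/\phi_t$. The chain is stochastically increasing in $a$. Exactly $R(1-\beta_t)$ blocks are created at time $t\ge2$, so Lemma~\ref{lem:phi} gives, for $\lambda>0$,
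\begin{equation}\label{eq:count}
N_t\ge t/\phi_t,\qquad\text{and}\qquad\sum_{i\le N_\infty}e^{-\lambda\phi_{\tau^{(i)}}}<\infty\iff S(\lambda)<\infty.
\end{equation}

Conditionally on $\cX=(\cX_t)_t$, the general model is in the deterministic case, with $\cX_t/R$ in place of $\beta_t$. We mark the quantities of this conditioned model with a tilde, as in $\tilde\phi_t$, $\tilde S$, $\tilde\lambda_*$ and $\tilde X_t^{(i)}=d_t^{(i)}/\tilde\phi_t$.

\begin{lemma}\label{lem:quench}
Let $\Theta_t=\tilde\phi_t/\phi_t$ and $V=\sup_t|\log\Theta_t|$. Then $e^V$ has all moments. Almost surely, $\Theta_t=\Theta+O(t^{-1/3})$ for some $\Theta\in(0,\infty)$. Consequently $\tilde\lambda_*=\lambda_*/\Theta$, and for all $\lambda\geq0$, $\tilde S(\lambda/\Theta)<\infty$ if and only if $S(\lambda)<\infty$.
\end{lemma}

\begin{proof}
We have $\Delta\log\Theta_t=Y_t/t+\rho_t$, where the variables $Y_t=\cX_{t+1}/R-\beta_{t+1}$ are independent, centered and bounded by $1$, and $|\rho_t|\le t^{-2}$. Hoeffding's maximal inequality shows that $V$ has Gaussian tails. It also gives
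\[
\P\Big(\Big|\sum_{s\ge t}Y_s/s\Big|>t^{-1/3}\Big)\le2e^{-t^{1/3}/4},
\]
so the rate of convergence follows from the Borel--Cantelli lemma.

For the last claim, let $\lambda>0$; the case $\lambda=0$ is trivial. The times with $\lambda\phi_t\ge3\log t$ contribute a finite amount to both series. At the other times, the ratio of corresponding terms is $\exp(O(t^{-1/3}\log t))$.
\end{proof}

\subsection{Martingales and concentration}
Under $\P_{n,a}$, the process $X_t$ is a positive martingale. We call its limit $\zeta$. The next lemma provides a discrete analogue of the generating function martingale of a Yule process.

\begin{lemma}\label{lem:super}
In the deterministic case, for every real $\theta<\phi_n$, the process $(1-\theta/\phi_t)^{-D_t}$, $t\ge n$, is a supermartingale under $\P_{n,a}$. Moreover $\P_{n,a}(\zeta>0)=1$, and for $x,y>0$ and $\eps\in(0,1)$,
\begin{align}
\P_{n,a}\Big(\sup_{t\ge n}X_t\ge x\Big)&\le\eps^{-a}e^{-(1-\eps)x\phi_n},\label{eq:tail}\\
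\P_{n,a}\Big(\sup_{t\ge n}\Big|X_t-\frac a{\phi_n}\Big|\ge\frac y{\phi_n}\Big)&\le2\exp\Big(-\frac{y^2}{4(a+y)}\Big).\label{eq:conc}
\end{align}
\end{lemma}

\begin{proof}
Let $w=\theta/\phi_{t+1}$, so that $\theta/\phi_t=w(1+\gamma_t)<1$. Let $z=1/(1-w)>0$ and $v=(z-1)\gamma_t=\gamma_tw/(1-w)<1$. Using $1+x\le e^x$ twice,
\[
\E[z^{\Delta D_t}\mid D_t]=\Big(1+\frac{(z-1)D_t}{Rt}\Big)^{u_t}\le e^{vD_t}\le(1-v)^{-D_t}.
\]
Since $z/(1-v)=(1-\theta/\phi_t)^{-1}$, the supermartingale property follows.

The supermartingale dominates $e^{\theta X_t}$. By Fatou's lemma, $\E_{n,a}[e^{\theta\zeta}]\le(1-\theta/\phi_n)^{-a}$, and letting $\theta\to-\infty$ gives $\zeta>0$. The maximal inequality with $\theta=(1-\eps)\phi_n$ gives \eqref{eq:tail}.

Now take $\theta=\pm\eta\phi_n$ with $0<\eta\le1/2$, and use $-\log(1\mp\eta)\le\pm\eta+\eta^2$. The maximal inequality bounds the left side of \eqref{eq:conc} by $2e^{-\eta y+a\eta^2}$. Choose $\eta=y/(2(a+y))$.
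\end{proof}

\subsection{Absolute continuity of the limit}
The regularity statements in Theorem~\ref{thm:conv} rest on the following bound.

\begin{proposition}\label{prop:local}
There is $C=C(k,R)$ such that, in the deterministic case, if $N_n>k$ and $t\ge n$, then
\[
\pi_t:=\max_{x\in\N^k}\P\big((d_t^{(1)},\dots,d_t^{(k)})=x\big)\le C(\phi_n/\phi_t)^k.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Condition on $\cX$. For $i\le N_\infty$, Lemma~\ref{lem:super} shows that $\tilde X_t^{(i)}$ has a positive limit $\tilde\zeta^{(i)}$. Hence $X_t^{(i)}\to\zeta^{(i)}:=\Theta\tilde\zeta^{(i)}$. By \eqref{eq:tail},
\[
\P\Big(\sup_t\tilde X^{(i)}_t\ge x\Bigm|\cX\Big)\le2^Re^{-x/2}.
\]
So $\sup_tX_t^{(i)}\le e^V\sup_t\tilde X_t^{(i)}$ has all moments, which gives convergence in $L_p$.

Since $\Theta$ and $N_\infty$ are functions of $\cX$, it suffices to prove (a) and (b) in the deterministic case. Let $N_n>k$. An open box with side lengths $l_1,\dots,l_k$ contains at most $\prod_j(l_j\phi_t+1)$ points of $\phi_t^{-1}\N^k$. Since $\phi_t\to\infty$, Proposition~\ref{prop:local} shows that $(\zeta^{(1)},\dots,\zeta^{(k)})$ lies in the box with probability at most $C\phi_n^k\prod_jl_j$. This proves (a).

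For (b), let $i<j\le N_\infty$. If $j<N_\infty$, use (a) with $k=j$. If $j=N_\infty$, then $\sum_{l\le j}\zeta^{(l)}=\lim_tRt/\phi_t$ is a constant. The equality $\zeta^{(i)}=\zeta^{(j)}$ then confines $(\zeta^{(1)},\dots,\zeta^{(j-1)})$ to a hyperplane, and (a) applies with $k=j-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Merge all blocks with labels above $k$ into a class numbered $0$, which is non-empty from time $n$ on. Put $u=u_t$ and $h=1/(Rt)$. Fix a possible state at time $t+1$. Let $y_0,\dots,y_k\ge1$ be its class sizes, leaving out the $R-u$ singletons just created. Then $p_j:=hy_j$ satisfy $\sigma:=\sum_jp_j=1+uh\le2$.

Decompose according to the vector $r=(r_0,\dots,r_k)$ of increments, with $\sum_jr_j=u$. The probability of the state is at most $\pi_tQ$, where
\[
Q:=\sum_r\binom{u}{r_0,\dots,r_k}\prod_{j=0}^k\big(h(y_j-r_j)_+\big)^{r_j}.
\]
We claim that, with constants depending only on $R$,
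\[
\big(h(y_j-r_j)_+\big)^{r_j}=p_j^{r_j}-hr_j^2p_j^{r_j-1}+O(h^2).
\]
For $y_j\ge r_j$, this is the binomial expansion. For $y_j<r_j$ we have $r_j\ge2$ and $p_j\le Rh$, so every term is $O(h^2)$.

We multiply these expansions and apply the multinomial theorem. Regarding $\sigma$ as a function of $p_0,\dots,p_k$, we obtain
\begin{align*}
Q&=\sigma^u-h\sum_{j=0}^k\partial_{p_j}\big(p_j\,\partial_{p_j}\sigma^u\big)+O(h^2)\\
&=\sigma^u-hu(k+u)\sigma^{u-1}+O(h^2)=1-kuh+O(h^2).
\end{align*}
As $uh=\gamma_t$, this gives $\pi_{t+1}\le\pi_t(1+\gamma_t)^{-k}e^{C'/t^2}$ with $C'=C'(k,R)$. Iterate from $\pi_n\le1$.
\end{proof}

\section{Central limit theorem}\label{sec:clt}

In this section $(g_t)$ is general and $\phi_\infty=\infty$. We prove a statement for prescribed starting states, which will be used again in Section~\ref{sec:max}.

\begin{proposition}\label{prop:clt}
Let $t\to\infty$ along a sequence. For each $t$, start the process at time $t$ from a fixed partition with $k$ marked blocks. Let $\mathbf X_s$ be the vector of their cardinalities at time $s\ge t$ divided by $\phi_s$, and let $\mathbf X_\infty$ be its limit. If $\mathbf X_t\to z\in\R^k$, then $\sqrt{\phi_t}(\mathbf X_t-\mathbf X_\infty)$ converges in law to $\mathcal N(0,\Sigma(z))$.
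\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $U_t$ be the vector in the statement, and let $f$ be bounded and continuous. Let $\Psi$ be the integral of $f$ against $\mathcal N(0,\Sigma(\zeta^{(1)},\dots,\zeta^{(k)}))$. By Theorem~\ref{thm:conv}, the Markov property and Proposition~\ref{prop:clt}, we have $\E[f(U_t)\mid\cF_t]\to\Psi$ almost surely on $\{N_\infty\ge k\}$.

For an event $A\subset\{N_\infty\ge k\}$, $\P(A\mid\cF_t)\to\mathbf 1_A$ almost surely and in $L_1$. Therefore
\[
\E[f(U_t);A]=\E\big[\P(A\mid\cF_t)\,\E[f(U_t)\mid\cF_t]\big]+o(1)\longrightarrow\E[\Psi;A].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Label the marked blocks $1,\dots,k$. We have $\E[\Delta d_s^{(i)}\mid\cF_s]=\gamma_sd_s^{(i)}=X_s^{(i)}\Delta\phi_s$, so
\[
\Delta X_s^{(i)}=\frac{\Delta d_s^{(i)}-\E[\Delta d_s^{(i)}\mid\cF_s]}{\phi_{s+1}}.
\]
Thus $\sqrt{\phi_t}\,\Delta X_s^{(i)}$, $s\ge t$, are martingale differences bounded by $R/\sqrt{\phi_t}$. Since $(\Delta d_s^{(i)})^2\le R\,\Delta d_s^{(i)}$, for $T\ge t$ we have
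\begin{equation}\label{eq:L2}
\sum_{s\ge T}\E\big[(\Delta X_s^{(i)})^2\big]\le RX_t^{(i)}\sum_{s\ge T}\frac{\Delta\phi_s}{\phi_s\phi_{s+1}}=\frac{RX_t^{(i)}}{\phi_T}.
\end{equation}
By Doob's inequality, $\sup_{s\ge t}|\mathbf X_s-z|\to0$ in probability.

Given $\cF_s$ and $\cX_{s+1}$, the increments of the blocks are multinomial. The law of total covariance gives
\[
\E[\Delta X_s^{(i)}\Delta X_s^{(j)}\mid\cF_s]=\frac{\Delta\phi_s}{\phi_{s+1}^2}\Big(X_s^{(i)}\delta_{ij}-\frac{\phi_s}{Rs}X_s^{(i)}X_s^{(j)}\Big)+e_sX_s^{(i)}X_s^{(j)},
\]
where $0\le e_s\le\operatorname{Var}(\cX_{s+1})/(Rs)^2\le(1-\beta_{s+1})/s^2$.

Choose $T=T(t)$ with $\phi_T/\phi_t\to\infty$. Then $\phi_t\sum_{t\le s<T}\Delta\phi_s/\phi_{s+1}^2\to1$ and $\phi_s/s\to\kappa$. By Lemma~\ref{lem:phi}(d), $\phi_t\sum_{s\ge t}e_s\to0$. Hence the predictable covariance of $\sqrt{\phi_t}(\mathbf X_T-\mathbf X_t)$ converges in probability to $\Sigma(z)$. The martingale central limit theorem and the Cram\'er--Wold device give convergence in law. By \eqref{eq:L2}, the remainder $\sqrt{\phi_t}(\mathbf X_\infty-\mathbf X_T)$ tends to $0$ in $L_2$.
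\end{proof}

\section{Persistent leadership}\label{sec:leader}

The proof of Theorem~\ref{thm:leader} is based on counting the blocks with a large limit. Let $K(\lambda):=\#\{i:\zeta^{(i)}>\lambda\}$.

\begin{proposition}\label{prop:K}
In the deterministic case, suppose that $\phi_\infty=\infty$, and let $\lambda>0$.
\begin{enumerate}
\item[(a)] If $S(\lambda)=\infty$, then $K(\lambda)=\infty$ almost surely.
\item[(b)] If $S(\lambda)<\infty$, then $\E[K(\lambda)]<\infty$.
\item[(c)] If $\lambda>\lambda_*$, then almost surely only finitely many $i$ satisfy $\sup_tX_t^{(i)}\ge\lambda$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:crit}
In the deterministic case, if $\lambda_*<\infty$ and $S(\lambda_*)<\infty$, then $0<\P(K(\lambda_*)=0)<1$.
\end{proposition}

We first deduce the theorem from these two propositions.

\begin{corollary}\label{cor:sup}
Let $(g_t)$ be general, with $\phi_\infty=\infty$. Almost surely, $\limsup_i\zeta^{(i)}=\lambda_*$, and for every finite $F\subset\N$,
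\[
\max_{i\notin F}X_t^{(i)}\xrightarrow{t\to\infty}\sup_{i\notin F}\zeta^{(i)}\in[0,\infty].
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:quench}, we may assume the deterministic case. The first claim follows from Lemma~\ref{lem:phi}(b) and Proposition~\ref{prop:K}, applied to rational $\lambda$.

In the second claim, the lower bound is clear. For the upper bound, take a rational $\lambda>\sup_{i\notin F}\zeta^{(i)}\ge\lambda_*$. Only finitely many of the processes $X^{(i)}_t$, $i\notin F$, ever reach $\lambda$, and each of them has a limit below $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leader}]
If $\phi_\infty<\infty$, then $\lambda_*=\infty$ and every block is bounded, so $\P(\cL)=0$. Assume now that $\phi_\infty=\infty$. By Corollary~\ref{cor:sup}, $\zeta^*\ge\lambda_*$.

Suppose that $\zeta^*>\lambda_*=\limsup_i\zeta^{(i)}$. By Theorem~\ref{thm:conv}(b), there is $I$ with $\zeta^{(I)}>\sup_{i\ne I}\zeta^{(i)}$. By the corollary, the lead of block $I$ divided by $\phi_t$ converges to the difference of these two numbers. So $\cL$ occurs.

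Suppose instead that $\zeta^*=\lambda_*$. Then $\lambda_*\ge\zeta^{(1)}>0$, and the corollary forces $N_\infty=\infty$. By Theorem~\ref{thm:conv}(a), almost surely no $\zeta^{(i)}$ equals $\lambda_*$. Hence $\zeta^{(i)}<\zeta^*=\lim_tM_t/\phi_t$ for every $i$, and each block is maximal only finitely often.

This proves that $\cL=\{\zeta^*>\lambda_*\}$ up to a null set. It also proves (c), and (a) when $\lambda_*=0$. For $0<\lambda_*<\infty$, condition on $\cX$ and note that $\cL=\{\tilde K(\tilde\lambda_*)>0\}$ up to a null set. By Lemma~\ref{lem:quench}, $\tilde S(\tilde\lambda_*)$ and $S(\lambda_*)$ converge or diverge together. If they diverge, Proposition~\ref{prop:K}(a) gives $\P(\cL\mid\cX)=1$. If they converge, Proposition~\ref{prop:crit} gives $0<\P(\cL\mid\cX)<1$ almost surely.
\end{proof}

In the rest of this section we work in the deterministic case.

\subsection{The tail of a late block}
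The bound \eqref{eq:tail} is too weak to decide what happens at $\lambda_*$. We need probabilities of order about $1/n$ up to a bounded factor. We obtain them by comparing \eqref{eq:chain}, path by path, with a Yule process run on the clock $\log\phi_t$.

\begin{lemma}\label{lem:geom}
Let $T>n$, $q:=\phi_n/\phi_T<1$ and $1\le k\le n/2$. Then
\[
\Big(1-\frac{k^2}{n(1-q)}\Big)e^{-3k^2/n}\le\frac{\P_{n,1}(D_T=k)}{q(1-q)^{k-1}}\le e^{2k^2/n}.
\]
\end{lemma}

\begin{proof}
A path from $1$ to $k$ is given by increments $r=(r_t)_{n\le t<T}$ with sum $k-1$. Along the path, put $p_t=D_t/(Rt)\le k/t\le1/2$, so that $u_tp_t=D_t\gamma_t$. Define
\[
b_t:=\binom{u_t}{r_t}p_t^{r_t}(1-p_t)^{u_t-r_t},\qquad w_t:=\binom{D_t+r_t-1}{r_t}\gamma_t^{r_t}(1+\gamma_t)^{-D_t-r_t}.
\]
The path has probability $\prod_tb_t$. Since $D_t+r_t=1+\sum_{s\le t}r_s$, the product of the $w_t$ telescopes to
\[
w(r):=\prod_tw_t=q\,\frac{(k-1)!}{\prod_tr_t!}\prod_t\Big(\frac{\Delta\phi_t}{\phi_T}\Big)^{r_t}.
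\]
Hence $\sum_rw(r)=q(1-q)^{k-1}$. After normalization, $w$ is a multinomial law with $k-1$ trials and cell probabilities
\[
\frac{\Delta\phi_t}{\phi_T-\phi_n}\le\frac{\phi_n/n}{\phi_T-\phi_n}\le\frac1{n(1-q)}.
\]
Under this law, some $r_t$ exceeds $1$ with probability at most $k^2/(n(1-q))$.

For the upper bound, use
\[
b_t\le\frac{(D_t\gamma_t)^{r_t}}{r_t!}e^{-D_t\gamma_t}(1-p_t)^{-r_t},\qquad w_t\ge\frac{(D_t\gamma_t)^{r_t}}{r_t!}e^{-D_t\gamma_t}(1+\gamma_t)^{-r_t}.
\]
These give $b_t\le w_te^{r_t(2k+1)/n}$, so $\prod_tb_t\le e^{2k^2/n}w(r)$.

For the lower bound, keep only the paths with all $r_t\le1$. On such a path,
\[
b_t\ge w_t(1-p_t)^{u_t}(1+\gamma_t)^{D_t}\ge w_te^{-u_tp_t^2-D_t\gamma_t^2/2}\ge w_te^{-3k^2/(2t^2)}.
\]
As $\sum_{t\ge n}t^{-2}\le2/n$, we get $\prod_tb_t\ge e^{-3k^2/n}w(r)$. Summing over paths finishes the proof.
\end{proof}

\begin{lemma}\label{lem:sharp}
Let $\phi_\infty=\infty$ and $\lambda,A>0$. As $n\to\infty$ through times with $\phi_n\le A\log n$,
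\[
\P_{n,1}(\zeta>\lambda)=(1+o(1))e^{-\lambda\phi_n}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the first time with $\phi_T\ge n^{1/4}$. For large $n$, we have $T>n$ and $\phi_T\le n^{1/4}+1$. Put $q=\phi_n/\phi_T$, $L=\lfloor n^{1/3}\rfloor$ and $\delta=n^{-1/20}$. Call a quantity negligible if it is smaller than every power of $1/n$.

By \eqref{eq:tail}, $\P_{n,1}(D_T>L)\le2e^{-L/(2\phi_T)}$ is negligible. By \eqref{eq:conc} with $y=n^{1/5}\le\delta\phi_T$, for every $a\le L$,
\[
\P_{T,a}(|\zeta-a/\phi_T|\ge\delta)\le2e^{-n^{1/15}/8},
\]
which is also negligible. So, up to negligible errors, $\P_{n,1}(\zeta>\lambda)$ lies between the two probabilities $\P_{n,1}(\mu\phi_T<D_T\le L)$ with $\mu=\lambda\pm\delta$. By Lemma~\ref{lem:geom}, these equal
\[
(1+o(1))\big[(1-q)^{\lfloor\mu\phi_T\rfloor}-(1-q)^L\big].
\]
The term $(1-q)^L\le e^{-L/\phi_T}$ is negligible. Moreover,
\[
\lfloor\mu\phi_T\rfloor\log(1-q)=-\lambda\phi_n+O(\delta\phi_n+q+q^2\phi_T)=-\lambda\phi_n+o(1).
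\]
Since $e^{-\lambda\phi_n}\ge n^{-\lambda A}$, the negligible terms can be absorbed.
\end{proof}

\subsection{Counting the large blocks}
Different blocks are not independent, but their dependence has a favorable sign.

\begin{lemma}\label{lem:neg}
For every finite $J\subset\N$, every $T$ and every $x$,
\[
\P\Big(\max_{j\in J}d_T^{(j)}\le x\Big)\le\prod_{j\in J}\P(d_T^{(j)}\le x).
\]
The same inequality holds with $\zeta^{(j)}$ in place of $d_T^{(j)}$.
\end{lemma}

\begin{proof}
Let $f_t^{(j)}=\P(d_T^{(j)}\le x\mid\cF_t)$ for $t\le T$. This is a constant for $t\le\tau^{(j)}$, and a non-increasing function of $d_t^{(j)}$ afterwards. Given $\cF_t$, the increments of the existing blocks are multinomial, hence negatively associated. Therefore
\[
\E\Big[\prod_jf_{t+1}^{(j)}\Bigm|\cF_t\Big]\le\prod_j\E[f_{t+1}^{(j)}\mid\cF_t]=\prod_jf_t^{(j)}.
\]
Comparing $t=T$ with $t=1$ gives the first claim.

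For the second, apply the first at level $x'\phi_T$ with $x'>x$, and let $T\to\infty$. This gives $\P(\max_j\zeta^{(j)}\le x)\le\prod_j\P(\zeta^{(j)}\le x')$. Now let $x'\downarrow x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Let $A=4/\lambda$. If $\phi_n>A\log n$, then both $\P_{n,1}(\zeta>\lambda)$ and $e^{-\lambda\phi_n}$ are at most $2n^{-2}$, the former by \eqref{eq:tail}. At all other large times, the two are comparable by Lemma~\ref{lem:sharp}. So \eqref{eq:count} gives
\[
\sum_i\P(\zeta^{(i)}>\lambda)<\infty\iff S(\lambda)<\infty.
\]
This proves (b). If the sum diverges, Lemma~\ref{lem:neg} gives $\P(\zeta^{(i)}\le\lambda\text{ for all }i\ge i_0)=0$ for every $i_0$, which proves (a).

For (c), choose $\eps$ with $(1-\eps)\lambda>\lambda_*$, and apply \eqref{eq:tail} and the Borel--Cantelli lemma.
\end{proof}

\subsection{The critical case}
It remains to show that both outcomes are possible when the series converges at its abscissa. The harder part is to keep every block below the level $\lambda_*$. We do this by spreading the mass of the few large blocks over many small ones.

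\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Write $\lambda=\lambda_*$ and $K=K(\lambda)$. The hypotheses imply $\lambda>0$ and $\phi_\infty=\infty$. Since $S(\lambda/2)=\infty$, \eqref{eq:count} shows that infinitely many blocks are created at times $n$ with $\phi_n\le(4/\lambda)\log n$. By Lemma~\ref{lem:sharp}, $\P(K>0)>0$.

To prove that $\P(K=0)>0$, let $h_t^{(i)}=\P(\zeta^{(i)}>\lambda\mid\cF_t)$. This depends on the history only through $d_t^{(i)}$. Almost surely, all the $X_t^{(i)}$ converge and the following hold.
\begin{enumerate}
\item[(i)] The set $B=\{i:\zeta^{(i)}>\lambda\}$ is finite. This follows from Proposition~\ref{prop:K}(b).
\item[(ii)] Infinitely many $j$ have $\zeta^{(j)}<\lambda/4$. This follows from Fatou's lemma, since $\E[\zeta^{(j)}]\le R/\phi_{\tau^{(j)}}\to0$.
\item[(iii)] For every finite $F\subset\N$, $\sum_{i\notin F}h_t^{(i)}\to|B\setminus F|$. This follows from L\'evy's upward theorem, since $K$ is integrable.
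\end{enumerate}
Fix one realization with these properties. Choose a finite non-empty set $J$ of indices as in (ii), so large that $\sum_{i\in B}\zeta^{(i)}<|J|\lambda/4$. Choose a time $n$ at which all blocks in $F:=B\cup J$ exist.

Modify the realization as follows. Every number that joins a block of $B$ after time $n$ is sent instead to a block of $J$, cycling through $J$. Denote the new cardinalities by $\hat d_t^{(i)}$. They are unchanged for $i\notin F$ and bounded for $i\in B$. For $j\in J$,
\[
\hat d_t^{(j)}\le d_t^{(j)}+1+\frac1{|J|}\sum_{i\in B}d_t^{(i)}.
\]
Thus $\hat d_t^{(i)}\le\lambda\phi_t/2$ for all $i\in F$ and all large $t$.

Let $H_t$ be the event that the process follows the modified realization up to time $t$. A joining number can choose any existing block, so $\P(H_t)>0$. By \eqref{eq:conc} with $y=\lambda\phi_t/2$, for large $t$,
\[
\E[K\mid H_t]\le2|F|e^{-\lambda\phi_t/16}+\sum_{i\notin F}h_t^{(i)},
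\]
where the last sum is evaluated at the original realization. By (iii), the right side tends to $0$. So $\P(K=0\mid H_t)>0$ for some $t$.
\end{proof}

\section{Convergence and central limit theorem for the maximum}\label{sec:max}

\subsection{The case $\lambda_*<\infty$}

\begin{proof}[Proof of Theorem~\ref{thm:max}(a)]
Here $\phi_\infty=\infty$, so almost sure convergence follows from Corollary~\ref{cor:sup}. Let $Z=e^{-V}\sup_{i,t}\tilde X_t^{(i)}$. Since $e^V\tilde\phi_n\ge\phi_n$, the bound \eqref{eq:tail} gives
\[
\P(Z\ge x\mid\cX)\le2^RR\,S(x/2).
\]
As $\lambda_*<\infty$ and $\phi_t\ge1$, the right side decays exponentially for large $x$. So $\sup_tM_t/\phi_t\le e^{2V}Z$ has all moments, and the convergence holds in $L_p$.

On $\cL\cap\{I=i\}$, we have $\zeta^*=\zeta^{(i)}$, and $M_t=d_t^{(i)}$ for large $t$. Apply Theorem~\ref{thm:clt} on each of these events and sum over $i$. This gives the stable limit on $\cL$.

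Finally, suppose that $\P(\cL^c)>0$. Then $\lambda_*>0$, and hence $\kappa=0$. Almost surely on $\cL^c$, we have $M_t/\phi_t\to\zeta^*=\lambda_*$ and $\P(\cL\mid\cF_t)\to0$. Fix such an outcome, and suppose that $M_t\ge\lambda_*\phi_t-C\sqrt{\phi_t}$ along a subsequence, for some $C$. Let $i_t$ be a largest block at time $t$. Since $\cL=\{\zeta^*>\lambda_*\}$, Proposition~\ref{prop:clt} gives, along the subsequence,
\[
\P(\cL\mid\cF_t)\ge\P\Big(\sqrt{\phi_t}\big(\zeta^{(i_t)}-X_t^{(i_t)}\big)>C\Bigm|\cF_t\Big)\longrightarrow\P(\sqrt{\lambda_*}\,W>C)>0.
\]
This is a contradiction.
\end{proof}

\subsection{The case $\lambda_*=\infty$}
From the definition of $m(n,t)$ we have, for $k>0$,
\begin{equation}\label{eq:m}
m(n,t)\le k\iff1-\frac{\phi_n}{\phi_t}\le n^{-1/k},\qquad\text{and}\qquad m(n,t)\le\frac{\phi_t\log n}{\phi_n}.
\end{equation}
The equivalence also holds with both inequalities reversed. For fixed $n$, the last inequality is an asymptotic equality if $\phi_t\to\infty$. Hence, when $\lambda_*=\infty$, one of the following holds:
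\begin{equation}\label{eq:dich}
m_t\text{ and }\phi_t\text{ are both bounded,}\qquad\text{or}\qquad m_t/\phi_t\to\infty.
\end{equation}

Fix $\eps\in(0,1/3)$. We will use that, for $n\ge\eps^{-2/\eps}$, $k\ge2/\eps$ and $q\in[0,1]$,
\begin{equation}\label{eq:pert}
1-q\le n^{-1/k}\quad\Longrightarrow\quad1-(1-n^{-\eps})q\le n^{-(1-\eps)/k}.
\end{equation}
Indeed, $n^{-\eps}\le\eps n^{-1/k}$, and so
\[
1-(1-n^{-\eps})q\le n^{-1/k}+n^{-\eps}(1-n^{-1/k})\le n^{-1/k}\Big(1+\frac{\eps\log n}{k}\Big)\le n^{-(1-\eps)/k}.
\]

\begin{lemma}\label{lem:upper}
In the deterministic case, almost surely there is $C<\infty$ such that, for all $t\ge2$,
\[
M_t\le\max\Big\{\frac{1+2\eps}{1-\eps}\,m_t,\;C\phi_t\Big\}.
\]
\end{lemma}

\begin{proof}
For a block $i$ created at time $n\ge2$, take $\theta=(1-n^{-\eps})\phi_n$ in Lemma~\ref{lem:super}. The supermartingale starts at $n^\eps$, so it reaches $n^{1+2\eps}$ with probability at most $n^{-1-\eps}$. By the Borel--Cantelli lemma, all but finitely many blocks satisfy
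\[
(1-\theta/\phi_t)^{-d_t^{(i)}}\le n^{1+2\eps}\quad\text{for all }t\ge n.
\]
Let $k=\max\{m_t,2/\eps\}$. For large $n$, \eqref{eq:m} and \eqref{eq:pert} give $1-\theta/\phi_t\le n^{-(1-\eps)/k}$. Hence $d_t^{(i)}\le k(1+2\eps)/(1-\eps)$. Each of the finitely many remaining blocks is $O(\phi_t)$ by Theorem~\ref{thm:conv}.
\end{proof}

\begin{lemma}\label{lem:lower}
In the deterministic case, almost surely all but finitely many $n$ with $\phi_n\le\log n$ satisfy
\[
M_t\ge(1-\eps)^3\lfloor m(n,t)\rfloor\quad\text{for all $t$ with }m(n,t)\ge10.
\]
\end{lemma}

\begin{proof}
Let $n$ be large with $\phi_n\le\log n$, and put $\ell=\lfloor n^{1/10}\rfloor$ and $L=\lfloor n^{1/3}\rfloor$. For an integer $k\in[10,\ell]$, let $T_k$ be the first time with $m(n,T_k)\ge k$. We ignore those $k$ for which there is no such time.

Put $q=\phi_n/\phi_{T_k}$. Applying \eqref{eq:m} at times $T_k$ and $T_k-1\ge n$, we get
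\begin{equation}\label{eq:q}
1-q\ge n^{-1/k}\ge n^{-1/10},\qquad q\ge\frac n{n+1}\big(1-n^{-1/\ell}\big)\ge(1-\eps)\frac{\log n}{\ell}.
\end{equation}
Thus $L^2/(n(1-q))\to0$ and $qL\ge n^{1/5}$, uniformly in $k$. By Lemma~\ref{lem:geom},
\[
\P_{n,1}\big(D_{T_k}>(1-\eps)k\big)\ge\tfrac12\big[(1-q)^{(1-\eps)k}-(1-q)^L\big]\ge\tfrac14n^{\eps-1}.
\]
By monotonicity, this lower bound holds for every block present at time $n$. There are at least $n/\log n$ such blocks, by \eqref{eq:count}. Lemma~\ref{lem:neg} therefore gives
\[
\P\big(M_{T_k}\le(1-\eps)k\big)\le\exp\big(-n^\eps/(4\log n)\big).
\]
This is summable over $k\le\ell$ and $n$. If $t<T_\ell$ and $m(n,t)\ge10$, then $k=\lfloor m(n,t)\rfloor$ satisfies $T_k\le t$. So the claim holds for these $t$.

For $t\ge T_\ell$, we follow a largest block at time $T_\ell$, whose cardinality is some $a>(1-\eps)\ell$. Apply \eqref{eq:conc} with $y=\eps a$. Except with probability $2e^{-\eps^2(1-\eps)\ell/8}$, for all $t\ge T_\ell$ we have
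\[
M_t\ge(1-\eps)^2\,\frac{\ell\,\phi_t}{\phi_{T_\ell}}\ge(1-\eps)^3\,\frac{\phi_t\log n}{\phi_n}\ge(1-\eps)^3m(n,t),
\]
by \eqref{eq:q} and \eqref{eq:m}. The exceptional probabilities are again summable in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}(b)]
Consider first the deterministic case. By \eqref{eq:dich}, Lemma~\ref{lem:upper} gives both the boundedness statement and the upper bound on $M_t/m_t$.

Suppose that $m_t\to\infty$, and let $n(t)$ attain the maximum in the definition of $m_t$. By \eqref{eq:m} and \eqref{eq:dich},
\[
\frac{\log n(t)}{\phi_{n(t)}}\ge\frac{m_t}{\phi_t}\to\infty.
\]
So $n(t)\to\infty$, and $\phi_{n(t)}\le\log n(t)$ for large $t$. Lemma~\ref{lem:lower} gives $\liminf_tM_t/m_t\ge(1-\eps)^3$. Now let $\eps\downarrow0$.

In the general case, $\tilde\lambda_*=\infty$ almost surely, and it remains to compare $\tilde m_t$ with $m_t$. By Lemma~\ref{lem:quench}, there is a random $n_0$ such that, for $t\ge n\ge n_0$, each of $\tilde\phi_n/\tilde\phi_t$ and $\phi_n/\phi_t$ is at least $1-n^{-\eps}$ times the other. Use \eqref{eq:pert} for large $n$, and the last inequality in \eqref{eq:m} for the remaining $n$. This gives a random $C<\infty$ with
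\[
\tilde m_t\le\max\Big\{\frac{m_t}{1-\eps},\,C\phi_t\Big\},\qquad m_t\le\max\Big\{\frac{\tilde m_t}{1-\eps},\,C\phi_t\Big\}.
\]
By \eqref{eq:dich}, $\tilde m_t$ is bounded if $m_t$ is bounded, and $\tilde m_t/m_t\to1$ otherwise.
\end{proof}

\appendix
\section{Appendix}

\subsection{Standard results}
We used the following facts.

\emph{Maximal inequality.} A non-negative supermartingale $(Z_t)_{t\ge n}$ satisfies $\P(\sup_tZ_t\ge x)\le\E[Z_n]/x$ for $x>0$.

\emph{Hoeffding's maximal inequality.} If $(Y_s)$ are independent and centered, with $|Y_s|\le c_s$, then
\[
\P\Big(\sup_t\Big|\sum_{s\le t}Y_s\Big|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2\sum_sc_s^2}\Big).
\]

\emph{Martingale central limit theorem} \cite[Corollary~3.1 and the remarks following it]{HH}. Consider a triangular array of martingale differences, bounded in row $n$ by a constant $c_n\to0$. If the row sums of the conditional variances converge in probability to a constant $\sigma^2$, then the row sums converge in law to $\mathcal N(0,\sigma^2)$.

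\emph{Negative association} \cite{JP}. If $(Y_j)$ is a multinomial vector and the functions $f_j$ are non-negative and non-increasing, then $\E\prod_jf_j(Y_j)\le\prod_j\E f_j(Y_j)$.

\subsection{Proof of Lemma~\ref{lem:phi}}
(a) These statements follow from $\phi_1=1$, $\beta_t\le 1$ and the identity
\[
\frac{t+1}{\phi_{t+1}}-\frac t{\phi_t}=\frac{1-\beta_{t+1}}{\phi_{t+1}}.
\]

(b) If $\lambda>\lambda_*$, there is $\eps>0$ such that $\lambda\phi_t\ge(1+\eps)\log t$ for large $t$, so $S(\lambda)<\infty$. Conversely, if $S(\lambda)<\infty$, then $\phi_t\to\infty$ and $te^{-\lambda\phi_t}\le S(\lambda)$. This gives $\lambda_*\le\lambda$.

(c) One direction is trivial. For the other, use $\beta_{t+1}=(t/\phi_t)\Delta\phi_t$ and part (a):
\[
\sum_{t\ge1}\beta_{t+1}e^{-\lambda\phi_{t+1}}=\sum_{s\ge1}\frac{1-\beta_s}{\phi_s}\sum_{t\ge s}e^{-\lambda\phi_{t+1}}\Delta\phi_t\le\frac1\lambda\sum_{s\ge1}(1-\beta_s)e^{-\lambda\phi_s}.
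\]

(d) If $\kappa=0$, the expression is at most $2\phi_t/t\to0$. If $\kappa>0$, it is at most $\sum_{s\ge t}(1-\beta_{s+1})/s$. This is the tail of a convergent series, because $\sum_s(1-\beta_s)/s\le1/\kappa$ by (a). \qed

\end{document}
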